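\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{defn}{Definition}[section]
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{exm}[defn]{Example}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}

\newenvironment{definition}{\begin{defn}\em}{\end{defn}}
\newenvironment{example}{\begin{exm}\em}{\end{exm}}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\hspace{0.3cm}\rule{1ex}{2ex}\par\medskip}

\newcommand\CC{\mathbb{C}}
\newcommand\V{\bigvee}
\newcommand\Max{{\rm Max}\,}
\newcommand\st{\mid}
\newcommand\down{{\downarrow}}
\newcommand\orth{\mathrm{orth}}
\newcommand\sub{\mathrm{Sub}}
\newcommand\Proj{\mathrm{Proj}}
\newcommand\rp{\mathrm{rp}}
\newcommand\id{\mathrm{id}}
\newcommand\form[2]{\langle #1,#2\rangle}
\newcommand\B{\mathcal{B}}
\newcommand\proj{\mathcal{P}}
\newcommand\iso{\mathcal{I}}

\begin{document}

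\title{Orthomodular 2-forms, quantales and AW*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a unital C*-algebra $A$ is properly infinite if and only if every orthomodular module over the quantale $\Max A$ comes from a representation of $A$ in an AW*-algebra. We also prove that a complete orthomodular lattice has an orthomodular tensor product with the lattice of closed subspaces of $\ell^2$ if and only if it is a complete sub-ortholattice of the projection lattice of a properly infinite AW*-algebra. No atoms, generators, states or modularity are assumed.
\end{abstract}

\section{Introduction}

Let $A$ be a unital C*-algebra, and $\Max A$ the involutive quantale of its closed linear subspaces. A unital $*$-homomorphism $\pi$ from $A$ to an AW*-algebra $N$, for instance to a von Neumann algebra, turns the projection lattice of $N$ into a left $\Max A$-module: the subspace $V$ sends the projection $x$ to the join of the range projections of the elements $\pi(a)x$, with $a\in V$. Orthogonality of projections is a symmetric 2-form in the sense of Resende~\cite{Res}, and for this form the module is involutive. If $\Max A$ is to serve as a spectrum of $A$, one should be able to recognize the modules that arise in this way. For irreducible representations on Hilbert spaces this is done by a theorem of Mulvey and Pelletier~\cite[Th.\ 9.1]{MP}, reproved by means of 2-forms in~\cite[\S 7]{Res}. Its hypothesis, a generator whose annihilator is a maximal left ideal, supplies a pure state and with it the Hilbert space.

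We show that the operator algebra can be obtained from the orthomodular law alone. If $A$ is properly infinite then \emph{every} unital involutive $\Max A$-module whose 2-form is orthomodular comes from an essentially unique pair $(N,\pi)$, and this property characterizes the properly infinite algebras~(\ref{thm:modules}). There is a version for stable algebras~(\ref{thm:stable}), which describes all the nondegenerate representations of any C*-algebra as modules over the quantale of its stabilization.

We also answer the question of which quantum logics can be coupled to an infinite dimensional quantum system. A complete orthomodular lattice has an orthomodular tensor product with the lattice $\proj(\ell^2)$ precisely when it is a complete sub-ortholattice of the projection lattice of a properly infinite AW*-algebra~(\ref{thm:tensor}). Here no algebra is assumed to act.

In \S\ref{sec:actions} we construct a Baer $*$-algebra from a multiplicative action on an orthomodular lattice, and in \S\ref{sec:aw} we prove that its bounded part is an AW*-algebra. In \S\ref{sec:measures} we produce such an action from any finitely additive measure with values in a complete orthomodular lattice. Tensor products are treated in \S\ref{sec:tensor}, and quantale modules in \S\ref{sec:modules}.

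The classical way from lattices to Hilbert spaces, through the theorems of Piron~\cite{Piron} and Sol\`er~\cite{Soler,Holland}, needs atoms and the covering law. An arbitrary orthomodular lattice is coordinatized by a semigroup~\cite{Foulis}, and a complete one by a quantale~\cite{BPS}, but in general not by a ring. Tensor products of two Hilbert lattices inside a third were determined by Matolcsi~\cite{Mat} and by Aerts and Daubechies~\cite{AD}; for abstract quantum logics see~\cite{FR,Pul}, and for the case of a Boolean factor see~\cite{FP}. Our result on tensor products is a lattice analogue of Hanche-Olsen's theorem on Jordan algebras~\cite{HO}. Our result on measures is related to the theorem of Dye~\cite{Dye,BW}, in which the codomain is an operator algebra from the outset.

We owe to Sol\`er the device for forming infinite sums in \S\ref{sec:aw}. Di Meglio and Heunen~\cite{DH} have derived analytic completeness without atoms in a different setting, from directed colimits in additive $*$-categories. Words in Sasaki projections, which are our tool in \S\ref{sec:measures}, also appear in recent work on completions and on the word problem of orthomodular lattices~\cite{Hig,Word}.

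\section{Background}\label{sec:background}

For sup-lattices, quantales and modules we follow~\cite{Res}. The facts on orthomodular lattices and Baer $*$-rings recalled here can be found in~\cite{Foulis,Kal} and~\cite{Ber}.

A \emph{symmetric 2-form} on a sup-lattice $M$ is a symmetric map $\form--:M\times M\rightarrow 2$ that preserves joins in each variable. We write $x\perp y$ for $\form xy=0$, and $x^\perp$ for the greatest element orthogonal to $x$. We call the form \emph{orthomodular} if
\[x^{\perp\perp}=x\;,\qquad x\wedge x^\perp=0\;,\qquad x\le y\ \Rightarrow\ y=x\vee(y\wedge x^\perp)\;,\]
that is, if it makes $M$ a complete orthomodular lattice. An element is then determined by the elements orthogonal to it. A map $f$ between two such lattices has at most one \emph{adjoint} $f^*$, defined by $f(x)\perp y\iff x\perp f^*(y)$, and if it has one it preserves joins. The pairs $(f,f^*)$ are the continuous maps of~\cite[\S 4]{Res}.

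The \emph{Sasaki projection} onto $x$ is the map $P_xz=(z\vee x^\perp)\wedge x$. Two elements $x$ and $y$ are \emph{compatible} if $x=x_1\vee x_2$ with $x_1\le y$ and $x_2\perp y$, in which case $x_1=x\wedge y$. The following hold:
\begin{itemize}
\item[(P1)] $P_x$ is self-adjoint, it retracts $M$ onto $\down x$, and $P_xz=0\iff z\perp x$;
\item[(P2)] if $x$ and $y$ are compatible then $P_xP_y=P_yP_x=P_{x\wedge y}$;
\item[(P3)] if $x\perp y$ and $z\le x\vee y$ then $z\le P_xz\vee P_yz$.
\end{itemize}
A \emph{complete sub-ortholattice} of a segment $\down u$ is a subset closed under all joins and under $z\mapsto z^\perp\wedge u$. It is a complete orthomodular lattice, whose orthogonality relation and Sasaki projections are the restrictions of those of $M$.

Our $*$-algebras are complex and, except for the stable C*-algebras of \S\ref{sec:modules}, they have a unit $I$; the symbol $1$ is kept for the top of a lattice. An \emph{isometry} is an element $v$ with $v^*v=I$, and two isometries are \emph{orthogonal}, $v\perp w$, if $v^*w=0$. A $*$-algebra is \emph{properly infinite} if it has two orthogonal isometries. We always denote these by $t_1$ and $t_2$, and we put
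\[s_n=t_2^nt_1\qquad(n\ge 0)\;,\]
which gives a sequence of pairwise orthogonal isometries.

In such an algebra $a^*a+b^*b=c^*c$ for $c=t_1a+t_2b$. Hence we obtain a preorder by writing $h\le k$ when $k-h$ has the form $c^*c$. An element $a$ is a \emph{contraction} if $a^*a\le I$. Isometries and projections are contractions, and so are products and adjoints of contractions, the latter because $I-aa^*=(I-aa^*)^2+a(I-a^*a)a^*$. Let
\[\|a\|=\inf\{\lambda\ge 0\st a^*a\le\lambda^2I\}\;.\]
The elements with $\|a\|<\infty$ form a $*$-subalgebra, the \emph{bounded part}, on which $\|-\|$ is a C*-seminorm (see~\cite{Cim}). The algebra is \emph{bounded} if it equals its bounded part. A properly infinite C*-algebra is bounded, and the bounded part of a properly infinite $*$-algebra is itself bounded and properly infinite.

A $*$-algebra $R$ is a \emph{Baer $*$-algebra} if the left annihilator of each subset has the form $Rp$ for a projection $p$. Its projections then form a complete orthomodular lattice $\Proj(R)$, with $p\perp q\iff pq=0$, and $g\V_ip_i=0$ if and only if $gp_i=0$ for all $i$. Each $f\in R$ has a \emph{range projection} $\rp(f)$, characterized by $gf=0\iff g\,\rp(f)=0$. We have $\rp(fg)=\rp(f\,\rp(g))$, and $\rp(pq)=P_pq$ for projections $p$ and $q$; also, $f^*f=0$ implies $f=0$. An \emph{AW*-algebra} is a C*-algebra that is a Baer $*$-algebra (we allow the zero algebra). We identify $\Proj(\B(H))$ with the lattice $\proj(H)$ of closed subspaces of $H$.

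\section{Sasaki actions and Baer $*$-algebras}\label{sec:actions}

\begin{definition}
A \emph{Sasaki action} of a $*$-algebra $B$ on a complete orthomodular lattice $M$ is a map $B\times M\rightarrow M$ such that:
\begin{itemize}
\item[(S1)] $Ix=x$, $(ab)x=a(bx)$, and $(\lambda a)x=ax$ for all scalars $\lambda\neq 0$;
\item[(S2)] $ax\perp y\iff x\perp a^*y$;
\item[(S3)] each projection $p\in B$ acts as $P_{p1}$, and $(I-p)1=(p1)^\perp$.
\end{itemize}
\end{definition}

Each $a$ then preserves joins, and $0x=0$.

\begin{example}
A unital $*$-homomorphism $\pi$ from $B$ to a Baer $*$-algebra $R$ gives a Sasaki action on $\Proj(R)$, by $ax=\rp(\pi(a)x)$. We say that this action, or any isomorphic one, is \emph{induced} by $\pi$.
\end{example}

For the rest of this section we fix a bounded properly infinite $*$-algebra $B$ and a Sasaki action of $B$ on $M$. We shall prove that the action is induced.

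First we extend it to matrices. For $n\ge 0$ let $S_n$ be the row $(s_1,\ldots,s_n)$, and let $M_n=\down(S_nS_n^*1)$; in particular $M_0=\{0\}$. An $m\times n$ matrix $a$ over $B$ gives a map $M_n\rightarrow M_m$, namely the action of $S_maS_n^*$. The three axioms remain true for matrices. Only the last equation needs comment. If $p$ is an $n\times n$ projection, put $q=S_npS_n^*$ and $q'=S_nS_n^*-q$. Then $(I-q)z=q'z$ for $z\in M_n$, and thus $z\perp q1$ if and only if $z\le q'1$.

For $x\in M_m$ and $y\in M_n$ let $x\oplus y=\iota_1x\vee\iota_2y\in M_{m+n}$, where $\iota_1$ and $\iota_2$ are the coordinate isometries. This operation is associative, and
\begin{equation}\label{eq:oplus}
z\le x\oplus y\iff\iota_1^*z\le x\textrm{ and }\iota_2^*z\le y\;,
\end{equation}
because $z\le\iota_1\iota_1^*z\vee\iota_2\iota_2^*z$ by (S3) and (P3). The elements $x\oplus 1$ and $1\oplus y$ are compatible, with meet $x\oplus y$. We write $x^k$ for the sum of $k$ copies of $x$, and $a\oplus b$ for a block diagonal matrix.

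\begin{lemma}\label{lem:isometry}
Let $v$ be an $m\times n$ isometry, and let $x\in M_n$ and $y\in M_m$ satisfy $vx\le y$ and $v^*y\le x$. Then $vP_x=P_yv$.
\end{lemma}

\begin{proof}
Let $u=v1$. Since $vv^*$ acts as $P_u$, the map $v$ is an isomorphism of orthomodular lattices $M_n\rightarrow\down u$, with inverse $v^*$. Hence $vP_x=P_{vx}v$. We have $u=vx\vee v(x^\perp)$, with $vx\le y$ and $v(x^\perp)\perp y$. So $u$ and $y$ are compatible with meet $vx$, and $P_yv=P_yP_uv=P_{vx}v$.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $a$ be a matrix over $B$, let $c$ be a complex $k\times l$ matrix, and let $\tilde c=c\otimes I_n$. For all $x\in M_n$, $y\in M_i$ and $z\in M_j$ we have:
\begin{enumerate}
\item $(I_i\oplus a\oplus I_j)P_{y\oplus 1\oplus z}=P_{y\oplus 1\oplus z}(I_i\oplus a\oplus I_j)$;
\item $(I_i\oplus\tilde c\oplus I_j)P_{1\oplus x^l\oplus 1}=P_{1\oplus x^k\oplus 1}(I_i\oplus\tilde c\oplus I_j)$.
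\end{enumerate}
\end{lemma}

\begin{proof}
1. The matrices $a$ that satisfy the equation include the isometries, by (\ref{lem:isometry}), and they are closed under products, adjoints and inverses. Hence they include the upper block $\iota_1^*w$ of any isometry $w$. Now let $a$ be any $m\times n$ matrix. Boundedness of $S_maS_n^*$ gives $\lambda\ge 1$ and a row $d$ such that $a^*a+d^*d=\lambda^2I_n$. Both $\lambda^{-1}a$ and $\lambda^{-1}I_n$ are upper blocks of isometries, and $a=(\lambda^{-1}a)(\lambda^{-1}I_n)^{-1}$.

2. Each block of $\tilde c$ is a scalar, so (S1) and (\ref{eq:oplus}) give $\tilde cx^l\le x^k$ and $\tilde c^*x^k\le x^l$. Thus (\ref{lem:isometry}) applies if $c$ is an isometry. The general case follows as in the first part, with $\CC$ in place of $B$.
\end{proof}

The maps $M_n\rightarrow M_m$ cannot be added, since they do not distinguish $a$ from $2a$. We recover the scalars by recording how an operator acts when further coordinates are held fixed.

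\begin{definition}
For an $m\times n$ matrix $a$ over $B$, and for $x\in M_n$, define families of maps $[a]$ and $[x]$, indexed by $i,j\ge 0$, as follows:
\[\begin{array}{rclcl}
{[a]}_{ij}&=&I_i\oplus a\oplus I_j&:&M_{i+n+j}\rightarrow M_{i+m+j}\;,\\
{[x]}_{ij}&=&P_{1\oplus x\oplus 1}&:&M_{i+n+j}\rightarrow M_{i+n+j}\;.
\end{array}\]
These are the \emph{elementary arrows} $[a]:n\rightarrow m$ and $[x]:n\rightarrow n$. An \emph{arrow} is a family of maps that can be written as a finite componentwise composite of elementary arrows.
\end{definition}

The arrows form a category whose objects are the natural numbers. Taking adjoints componentwise gives an involution, with $[a]^*=[a^*]$ and $[x]^*=[x]$. For an arrow $f$ we define $\id_k\oplus f\oplus\id_l$ to be the family $(f_{i+k,j+l})_{ij}$. This operation preserves composition and elementary arrows, so its values are arrows.

\begin{lemma}\label{lem:natural}
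Let $f:n\rightarrow m$ and $g:n'\rightarrow m'$ be arrows. Then
\[(f\oplus\id_{m'})(\id_n\oplus g)=(\id_m\oplus g)(f\oplus\id_{n'})\;.\]
Denote this arrow by $f\oplus g$. If $\Delta_n$ is the $2n\times n$ matrix with both blocks equal to $I_n$, and $o_n$ is the $0\times n$ matrix, then for all $\lambda\in\CC$
\[[\Delta_m]f=(f\oplus f)[\Delta_n]\;,\qquad[o_m]f=[o_n]\;,\qquad[\lambda I_m]f=f[\lambda I_n]\;.\]
\end{lemma}

\begin{proof}
By induction it suffices to prove the first equation for elementary arrows. For two matrices it is a matrix identity, for a matrix and a lattice element it is the first part of (\ref{lem:commute}), and for two lattice elements it is (P2). It follows that $\oplus$ is a functor of two variables, and that $[x]\oplus[y]=[x\oplus y]$. So the other equations also reduce to elementary arrows. For $f=[a]$ they are matrix identities, and for $f=[x]$ they are instances of the second part of (\ref{lem:commute}).
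\end{proof}

The next proof uses the observation of Fox~\cite{Fox} that a tensor product with natural diagonals and projections is a cartesian product.

\begin{proposition}
The arrows $1\rightarrow 1$ form a $*$-algebra $R$, with
\[f+g=[\Delta_1^*](f\oplus g)[\Delta_1]\;,\qquad\lambda f=[\lambda I]f\;,\]
and $a\mapsto[a]$ is a unital $*$-homomorphism $B\rightarrow R$.
\end{proposition}

\begin{proof}
As $[o_0]=\id_0$, the object $0$ is terminal by (\ref{lem:natural}), and the involution makes it initial. Let $p_1=[\iota_1^*]=\id_m\oplus[o_n]$ and $p_2=[\iota_2^*]=[o_m]\oplus\id_n$. Given $f:k\rightarrow m$ and $g:k\rightarrow n$, the arrow $h=(f\oplus g)[\Delta_k]$ satisfies
\[p_1h=(f\oplus[o_k])[\Delta_k]=f\;,\]
and likewise $p_2h=g$. It is the only such arrow, because for every $h:k\rightarrow m+n$
\[(p_1h\oplus p_2h)[\Delta_k]=(p_1\oplus p_2)[\Delta_{m+n}]h=h\;.\]
So $m+n$ is a product of $m$ and $n$, and by the involution it is a coproduct. Since $p_ip_j^*$ is the identity for $i=j$ and zero otherwise, it is a biproduct. In a category with finite biproducts the stated sum makes each set of arrows a commutative monoid, and composition is biadditive~\cite[\S VIII.2]{ML}. The formula gives $[a]+[b]=[a+b]$ and $(f+g)^*=f^*+g^*$. Finally, the arrows $[\lambda I]$ are central by (\ref{lem:natural}), and $[-I]$ provides negatives.
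\end{proof}

\begin{theorem}\label{thm:baer}
$R$ is a Baer $*$-algebra, and the given Sasaki action is induced by the homomorphism $a\mapsto[a]$.
\end{theorem}

\begin{proof}
The map $x\mapsto s_1x$ is an isomorphism of Sasaki actions $M\rightarrow M_1$, so we may work with $M_1$. For $f\in R$ and $x\in M_1$ write $fx$ for $f_{00}(x)$.

Let $\iota^*=o_i\oplus I\oplus o_j$. By (\ref{lem:natural}) we have $[\iota^*](\id_i\oplus f\oplus\id_j)=f[\iota^*]$, and thus $\iota^*f_{ij}(z)\le f1$ for all $z$. By (\ref{eq:oplus}) the values of $f_{ij}$ lie below $1\oplus f1\oplus 1$, which means that $[f1]f=f$. The elementary arrow of $0\in M_1$ coincides with that of $0\in B$, by (S3). Hence
\[f=0\iff f1=0\;.\]
Now let $X\subseteq R$ and $y=\V\{f1\st f\in X\}$. For $g\in R$ we obtain
\[gf=0\textrm{ for all }f\in X\iff gy=0\iff g[y]=0\;.\]
So the left annihilator of $X$ is $R(I-[y])$. Therefore $R$ is a Baer $*$-algebra, with $\rp(f)=[f1]$. In particular each projection $q$ equals $[q1]$, and since $[x]1=x$ the map $x\mapsto[x]$ is a bijection $M_1\rightarrow\Proj(R)$. It is an isomorphism because $[x][y]=0\iff P_xy=0\iff x\perp y$. Lastly, $\rp([a][x])=[ax]$.
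\end{proof}

\section{Sasaki actions and AW*-algebras}\label{sec:aw}

In this section $R$ is any properly infinite Baer $*$-algebra, $N$ is its bounded part, and $e=\V_ns_ns_n^*$. Thus $ge=0$ if and only if $gs_n=0$ for all $n$. We begin with the classical computation of the projection onto a graph.

\begin{lemma}\label{lem:inverse}
The element $a=I-t_2/2$ is invertible in $N$.
\end{lemma}

\begin{proof}
For $f\in R$ let $g=t_1+t_2f$, $q=\rp(g)$ and $k=t_1^*qt_1\in N$. From $t_1^*g=I$ we get $(I-gt_1^*)g=0$, whence $q=gt_1^*q$ and $q=qq^*=gkg^*$. So $I=t_1^*qg=k(I+f^*f)$, and as $k$ is self-adjoint it is the inverse of $I+f^*f$. For any contraction $t$ the element
\[4(I-t/2)^*(I-t/2)=I+2(I-t)^*(I-t)+(I-t^*t)\]
has the form $I+f^*f$. Taking $t=t_2$ and $t=t_2^*$ we see that $a^*a$ and $aa^*$ are invertible in $N$.
\end{proof}

The next argument, in which one projects onto the span of the sums of two orthonormal sequences, is adapted from the proof of Sol\`er's theorem~\cite{Soler,Holland}.

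\begin{lemma}\label{lem:diagonal}
For any sequence of contractions $f_n\in R$ there is $d\in N$ such that $d=ed$ and $s_n^*d=f_ns_n^*$ for all $n$.
\end{lemma}

\begin{proof}
Choose $g_n$ with $f_n^*f_n+g_n^*g_n=I$. Then $v_n=t_1s_nf_n+t_2s_ng_n$ are pairwise orthogonal isometries. The elements $b_n^\pm=t_1s_n\pm t_2v_n$ therefore satisfy $(b_m^-)^*b_n^+=0$ for all $m$ and $n$. For $q=\V_n\rp(b_n^+)$ we have $qb_n^+=b_n^+$ and $qb_n^-=0$, and thus $(2q-I)t_1s_n=t_2v_n$. Let
\[d=et_1^*t_2^*(2q-I)t_1e\;.\]
Then $ds_m=s_mf_m$ for all $m$. So $h=s_n^*d-f_ns_n^*$ satisfies $hs_m=0$ for all $m$, and $h=he=0$.
\end{proof}

\begin{proposition}\label{prop:aw}
$N$ is an AW*-algebra, with the same projections and range projections as $R$.
\end{proposition}

\begin{proof}
Since $N$ contains all the projections of $R$, it is a Baer $*$-algebra with the same range projections. We must show that its C*-seminorm is a complete norm.

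Let $v=(I-t_2/2)^{-1}t_1\in N$, and $v_m=\sum_{n<m}2^{-n}s_n$. From $v=t_1+t_2v/2$ we obtain $v=v_m+2^{-m}t_2^mv$. Hence $\|v-v_m\|\rightarrow 0$, and $s_n^*v=2^{-n}I$ for all $n$.

Assume that $\|f\|=0$. Apply (\ref{lem:diagonal}) to the contractions $f_n=2^nf$, and let $w=dv$. Then $w=ew$, and $s_n^*w=f$ for all $n$. The element $t_2^*w$ has the same two properties. Indeed, $s_n^*t_2^*=s_{n+1}^*$, and $(I-e)t_2^*e=0$ because each $t_2^*s_n$ is $0$ or $s_{n-1}$. So $y=t_2^*w-w$ satisfies $y^*=y^*e=0$. It follows that
\[w^*w\ \ge\ w^*t_1t_1^*w+w^*t_2t_2^*w\ =\ f^*f+w^*w\;,\]
that is, $f^*f+g^*g=0$ for some $g$. Then $t_1f+t_2g=0$, and $f=0$.

For completeness it suffices to sum every series $\sum_ng_n$ with $\|g_n\|<4^{-n}$. Apply (\ref{lem:diagonal}) to $f_n=4^ng_n$. The partial sums are $v_m^*dv_m$, and they converge to $v^*dv$.
\end{proof}

\begin{theorem}\label{thm:coord}
Let $B$ be a bounded properly infinite $*$-algebra.
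\begin{enumerate}
\item Every Sasaki action of $B$ is induced by a unital $*$-homomorphism $\pi:B\rightarrow N$ into an AW*-algebra.
\item If $\pi':B\rightarrow N'$ is another such homomorphism, then every isomorphism $\theta:\Proj(N)\rightarrow\Proj(N')$ of orthomodular lattices that commutes with the actions extends uniquely to a $*$-isomorphism $\sigma:N\rightarrow N'$ with $\sigma\pi=\pi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The algebra $R$ of (\ref{thm:baer}) is properly infinite, and the image of $B$ lies in its bounded part. Apply (\ref{prop:aw}).

2. We omit $\pi$ and $\pi'$ in front of $t_1$ and $t_2$. Call a pair in $N\times N'$ \emph{basic} if it has the form $(\pi(a),\pi'(a))$ or $(q,\theta(q))$, and let $G$ be the set of finite products of basic pairs. Since $\theta$ commutes with the actions and with Sasaki projections, $\theta(\rp(f))=\rp(f')$ for all $(f,f')\in G$. In particular $f=0$ if and only if $f'=0$.

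The map $D_i(f)=t_ift_i^*+I-t_it_i^*$ is multiplicative. It preserves basic pairs, because $D_i(q)=\rp(t_iq)\vee(I-t_it_i^*)$ for a projection $q$. So it preserves $G$, and the identity
\[f+g=(t_1+t_2)^*D_1(f)D_2(g)(t_1+t_2)\]
shows that $G$ is a $*$-subalgebra. Thus $G$ is the graph of a $*$-isomorphism from the subalgebra generated by $\pi(B)$ and $\Proj(N)$ to the corresponding subalgebra of $N'$. These subalgebras are $N$ and $N'$. For if $\|f\|\le 1$ then $w=t_1f+t_2(I-f^*f)^{1/2}$ is an isometry, $q=\frac12(t_1+t_2w)(t_1+t_2w)^*$ is a projection, and $f=2t_1^*t_2^*qt_1$. This also gives uniqueness.
\end{proof}

\section{Orthomodular measures}\label{sec:measures}

\begin{definition}
A \emph{measure} on a $*$-algebra $B$, with values in a complete orthomodular lattice $M$, is a map $\mu$ from the projections of $B$ to $M$ such that $pq=0$ implies $\mu(p)\perp\mu(q)$ and $\mu(p+q)=\mu(p)\vee\mu(q)$.
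\end{definition}

Nothing is required of projections that do not commute. Throughout this section $\mu$ is a measure on a bounded properly infinite $*$-algebra $B$. We write $Q_p$ for $P_{\mu(p)}$. If $p$ and $q$ commute then $\mu(p)$ and $\mu(q)$ are compatible with meet $\mu(pq)$, and so
\begin{equation}\label{eq:comm}
Q_pQ_q=Q_{pq}\;.
\end{equation}
Our plan is to write small elements of $B$, placed in a corner, as products of projections, and to deduce from (\ref{eq:comm}) that the corresponding products of maps $Q_p$ are well defined and multiplicative.

Let $\iso$ be the set of isometries that lie in $s_0B+\cdots+s_nB$ for some $n$. Given finitely many of them there is $r\in\iso$ orthogonal to all, and we call such an $r$ \emph{fresh}. For $v\in\iso$ we abbreviate $\mu(vv^*)$ to $\mu(v)$, and $Q_{vv^*}$ to $Q_v$. If $v\perp w$ we write $v\sharp w$ for the isometry $(v+w)/\sqrt2$.

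\begin{lemma}\label{lem:shortcut}
Let $u,v,w\in\iso$, and let $t$ be a projection such that $tu=tw=0$ and $v\in wB+tB$. Then $Q_uQ_wQ_v=Q_uQ_v$.
\end{lemma}

\begin{proof}
By (\ref{eq:comm}), $Q_uQ_v=Q_uQ_{I-t}Q_{ww^*+t}Q_v=Q_uQ_wQ_v$.
\end{proof}

\begin{definition}
Let $v,w\in\iso$ be orthogonal, and let $c\in B$ be a contraction. We put
\[T(w,c,v)=Q_wQ_{v\sharp\xi}Q_v\;,\]
where $\xi\in\iso$ is such that $\xi\perp v$ and $w^*\xi=c$.
\end{definition}

One may take $\xi=wc+rd$, with $r$ fresh and $d^*d=I-c^*c$; we call this the \emph{standard choice}. The product in $B$ of the three projections involved is $\frac12wcv^*$.

\begin{lemma}\label{lem:transport}
The map $T(w,c,v)$ does not depend on $\xi$. Moreover:
\begin{enumerate}
\item $T(w,c,v)^*=T(v,c^*,w)$;
\item $Q_uT(w,c,v)=T(u,u^*wc,v)$ for all $u\in\iso$ orthogonal to $v$;
\item $Q_{wpw^*}T(w,c,v)=T(w,pc,v)$ for all projections $p$;
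\item $T(u,b,w)T(w,c,v)=T(u,bc/2,v)$ if $u$, $w$ and $v$ are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=vc^*+rd'$, where $d'^*d'=I-cc^*$ and $r$ is fresh for $v$, $w$ and $\xi$. Then $\eta$ is an isometry orthogonal to $w$ and to $\xi$, and
\[(v-\xi)^*(w+\eta)=c^*-c^*=0\;,\qquad(w-\eta)^*(v+\xi)=c-c=0\;.\]
Put $\alpha=v\sharp\xi$ and $\beta=w\sharp\eta$. By (\ref{lem:shortcut}), with $t=\frac12(v-\xi)(v-\xi)^*$, we have $Q_\beta Q_\alpha Q_v=Q_\beta Q_v$. With $t=\frac12(w-\eta)(w-\eta)^*$ we have $Q_\alpha Q_\beta Q_w=Q_\alpha Q_w$. The adjoint of the second equation, followed by the first, gives
\[Q_wQ_\alpha Q_v=Q_wQ_\beta Q_\alpha Q_v=Q_wQ_\beta Q_v\;.\]
Since the same $\eta$ can be used for any two choices of $\xi$, this proves independence. It also proves~1, because $v^*\eta=c^*$.

2. Make the standard choice, with $r$ fresh also for $u$. By (\ref{lem:shortcut}), with $t=vv^*+rr^*$, we have $Q_uQ_wQ_{v\sharp\xi}=Q_uQ_{v\sharp\xi}$, and $u^*\xi=u^*wc$.

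3. Let $u=wp+r(I-p)$, with $r$ fresh. Then $u\in\iso$, $u\perp v$, and $Q_wQ_u=Q_{wpw^*}$ by (\ref{eq:comm}). Apply~2 twice, noting that $w^*uu^*w=p$.

4. Write $T(u,b,w)=Q_uQ_\beta Q_w$ using the standard choice, with $r$ fresh also for $v$. Then $\beta\perp v$ and $u^*\beta\beta^*w=b/2$. Again apply~2 twice.
\end{proof}

The geometric part of the following proof is a form of the argument of Bell~\cite{Bell} and of Kochen and Specker~\cite{KS}.

\begin{lemma}\label{lem:dense}
If $z\le\mu(v)$ and $T(w,I,v)z=0$ then $z=0$.
\end{lemma}

\begin{proof}
Let $E$ be the real span of $v$, $w$ and a fresh $r$. It is a Euclidean space with $a^*b=(a\cdot b)I$, and its unit vectors belong to $\iso$. We claim that $\mu(a)\wedge\mu(b)=0$ for unit vectors with $0\le a\cdot b<1$.

Fix $y\in M$, and call a unit vector $a$ \emph{certain} if $y\le\mu(a)$. If $a$ and $b$ are certain, then so is every unit vector $c$ with $(a\cdot c)(b\cdot c)=a\cdot b$. Indeed, the components of $a$ and $b$ orthogonal to $c$ are orthogonal to each other. So there is an orthonormal basis $c,c',c''$ with $a$ in the span of $c,c'$ and $b$ in the span of $c,c''$, and
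\[y\le\mu(cc^*+c'c'^*)\wedge\mu(cc^*+c''c''^*)=\mu(c)\;.\]
Let $a$ and $b$ be certain, with $a\cdot b=\gamma\in[0,1)$. In suitable coordinates they are $\bigl(\sqrt{(1+\gamma)/2},\pm\sqrt{(1-\gamma)/2},0\bigr)$. For $0\le h\le(1-\gamma)/(1+\gamma)$ the two unit vectors $(c_1,c_2,\pm\sqrt h)$ given by
\[2c_1^2=(1+\gamma)-(1-\gamma)h\;,\qquad 2c_2^2=(1-\gamma)-(1+\gamma)h\]
satisfy the above condition, and their inner product is $1-2h$. So every number in $[(3\gamma-1)/(1+\gamma),1]$ is the inner product of two certain vectors. This interval contains $\gamma_k=(k-1)/(k+1)$ for some integer $k\ge 1$, and for $\gamma=\gamma_k$ its left end is $\gamma_{k-1}$. By induction we reach $\gamma_1=0$. Two orthogonal certain vectors force $y=0$, which proves the claim.

Now let $\alpha^\pm=(v\pm w)/\sqrt2$ and $y=Q_{\alpha^+}z$. The hypothesis says that $y\perp\mu(w)$. As $y\le\mu(v)\vee\mu(w)$, we get $y\le\mu(v)\wedge\mu(\alpha^+)=0$. So $z\perp\mu(\alpha^+)$, and in the same way $z\le\mu(\alpha^-)\wedge\mu(v)=0$.
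\end{proof}

From now on we write $s$ for $s_0=t_1$, and $B_0$ for the set of elements $a$ such that $8a$ is a contraction.

\begin{lemma}\label{lem:rho}
There are maps $\rho(a):M\rightarrow M$, for $a\in B_0$, each a composite of maps $Q_p$ and with values below $\mu(s)$, such that
\[\rho(a)\rho(b)=\rho(ab)\;,\qquad\rho(a)^*=\rho(a^*)\;,\qquad Q_{sps^*}\rho(a)=\rho(pa)\]
for all projections $p$. If $z\le\mu(s)$ and $\rho(I/8)z=0$ then $z=0$.
\end{lemma}

\begin{proof}
For $w\in\iso$ orthogonal to $s$ let $\Lambda_w(b,c)=T(s,b,w)T(w,c,s)$. If $s$, $u$ and $w$ are pairwise orthogonal, the last part of (\ref{lem:transport}) evaluates $T(s,I,u)T(u,b,w)T(w,c,s)$ in two ways, and gives
\[\Lambda_w(b/2,c)=\Lambda_u(I,bc/2)\;.\]
In particular $\Lambda_w(4a,I)=\Lambda_u(I,4a)$ for $a\in B_0$. Since any two choices of $u$ admit a common $w$, and conversely, this map depends on neither. We take it as $\rho(a)$. The second and third equations now follow from parts 1 and~3 of (\ref{lem:transport}). For the first we have
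\begin{eqnarray*}
\rho(a)\rho(b)&=&T(s,I,u)\,T(u,4a,s)\,T(s,I,w)\,T(w,4b,s)\\
&=&T(s,I,u)\,T(u,2a,w)\,T(w,4b,s)\\
&=&T(s,I,u)\,T(u,4ab,s)\ =\ \rho(ab)\;.
\end{eqnarray*}
Finally, $\rho(I/8)=T(s,I,u)T(u,I,w)T(w,I,s)$, and (\ref{lem:dense}) applies to each factor.
\end{proof}

\begin{theorem}\label{thm:measure}
There are a complete sub-ortholattice $K$ of $\down\mu(ss^*)$, an AW*-algebra $N$, a unital $*$-homomorphism $\pi:B\rightarrow N$, and an isomorphism $K\cong\Proj(N)$, such that:
\begin{enumerate}
\item for each projection $p\in B$, the element $\mu(sps^*)$ belongs to $K$ and corresponds to $\pi(p)$;
\item if $x\in M$ is compatible with all the values of $\mu$ then $x\wedge\mu(ss^*)\in K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D=\{\lambda\in\CC\st 0<|\lambda|\le 1/8\}$, write $\rho(\lambda)$ for $\rho(\lambda I)$, and define
\[K=\{z\le\mu(s)\st\rho(\lambda)z\le z\textrm{ for all }\lambda\in D\}\;.\]
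This set is closed under joins. It is closed under complements in $\down\mu(s)$ because $\rho(\lambda)^*=\rho(\bar\lambda)$. Each $\rho(a)$ preserves it, because $\rho(a)$ commutes with the maps $\rho(\lambda)$. If $x$ is compatible with all the values of $\mu$ then $Q_px\le x$ for all $p$, which proves~2.

Next we show that $\rho(\lambda)z=z$ for $z\in K$ and $\lambda\in D$. The element $z'=z\wedge(\rho(\lambda)z)^\perp$ belongs to $K$, so $\rho(\lambda)z'\le z'\wedge\rho(\lambda)z=0$. For large $n$ we have $8^{-n}=\nu\lambda$ with $\nu\in D$, and thus $\rho(1/8)^nz'=\rho(\nu)\rho(\lambda)z'=0$. By (\ref{lem:rho}) $z'=0$, and the orthomodular law gives $\rho(\lambda)z=z$.

For $a\in B$ and $z\in K$ put $az=\rho(\lambda a)z$, where $\lambda\in D$ is such that $\lambda a\in B_0$. There is such a $\lambda$ because $B$ is bounded. If $\nu$ is another one then
\[\rho(\lambda a)z=\rho(\lambda a)\rho(\nu)z=\rho(\nu a)\rho(\lambda)z=\rho(\nu a)z\;,\]
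so $az$ is well defined. Axioms (S1) and (S2) follow from (\ref{lem:rho}). For a projection $p$ we have
\[pz=\rho(p/8)z=Q_{sps^*}\rho(1/8)z=Q_{sps^*}z\;.\]
Hence $p1=\mu(sps^*)$, and (S3) holds by the additivity of $\mu$. It remains to apply (\ref{thm:coord}).
\end{proof}

\section{Tensor products}\label{sec:tensor}

\begin{definition}
Let $L$ and $S$ be sup-lattices with symmetric 2-forms. An \emph{orthomodular tensor product} of $L$ and $S$ is a complete orthomodular lattice $M$ together with a sup-lattice bimorphism $\otimes:L\times S\rightarrow M$ such that
\[x\otimes p\perp y\otimes q\iff x\perp y\textrm{ or }p\perp q\;.\]
\end{definition}

In the language of~\cite{Res} this is an orthomorphism into $M$ from the tensor product of the two sup-lattices, equipped with the 2-form $\form xy\wedge\form pq$. No universal property is required, and $M$ need not be generated by the elements $x\otimes p$. The usual example is $\proj(H)\times\proj(H')\rightarrow\proj(H\otimes H')$.

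Let $F\subseteq\ell^2$ be the space of finitely supported sequences, and $\sub(F)$ the sup-lattice of all its linear subspaces, with the 2-form given by the inner product. If $H$ is any infinite dimensional Hilbert space, we may embed $F$ isometrically in $H$. Taking closures then turns a tensor product with $\proj(H)$ into one with $\sub(F)$.

\begin{theorem}\label{thm:tensor}
For a complete orthomodular lattice $L$ the following are equivalent:
\begin{enumerate}
\item $L$ has an orthomodular tensor product with $\proj(\ell^2)$;
\item $L$ has an orthomodular tensor product with $\sub(F)$;
\item $L$ is isomorphic to a complete sub-ortholattice of $\Proj(N)$ for a properly infinite AW*-algebra $N$.
\end{enumerate}
If in 2 there is a line $X\subseteq F$ such that every element below $1\otimes X$ has the form $x\otimes X$, then $L$ is itself isomorphic to the projection lattice of an AW*-algebra.
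\end{theorem}

\begin{proof}
We have just seen that 1 implies~2.

($2\Rightarrow 3$) Let $e_0,e_1,\ldots$ be an orthonormal linear basis of $F$. The $*$-algebra of the linear maps $F\rightarrow F$ that have adjoints is properly infinite, with $t_1e_n=e_{2n}$ and $t_2e_n=e_{2n+1}$. Let $B$ be its bounded part. Then $\mu(p)=1\otimes pF$ is a measure on $B$. For $x\in L$ we have
\[x\otimes F=(x\otimes pF)\vee(x\otimes(I-p)F)\;,\]
so $x\otimes F$ is compatible with $\mu(p)$, and their meet is $x\otimes pF$. Let $K$, $N$ and $\pi$ be as in (\ref{thm:measure}); the algebra $N$ is properly infinite because $\pi$ is unital. By the second part of that theorem, $j(x)=x\otimes sF$ defines a map $L\rightarrow K$. It preserves joins and the top, and $j(x)\perp j(y)$ if and only if $x\perp y$. So it is injective. It preserves orthocomplements, since $j(x)$ and $j(x^\perp)$ are orthogonal and their join is the top of $K$.

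For the last assertion choose the basis with $e_0\in X$, and let $p$ be the projection onto $X$. Then $sps^*=p$, so $K$ contains $\mu(p)=1\otimes X$ and all the elements $x\otimes X=j(x)\wedge\mu(p)$. By hypothesis these exhaust $\down\mu(p)$. Hence $L$ is isomorphic to the projection lattice of the AW*-algebra $\pi(p)N\pi(p)$.

($3\Rightarrow 1$) For $\xi\in\ell^2$ the series $s_\xi=\sum_n\xi_ns_n$ converges in the norm of $N$, and $s_\xi^*s_\eta$ is the inner product of $\eta$ and $\xi$ times $I$. For $x\in L\subseteq\Proj(N)$ and $W\in\proj(\ell^2)$ put
\[x\otimes W=\V\{\rp(s_\xi x)\st\xi\in W\}\;.\]
A projection $y$ is orthogonal to $x\otimes W$ if and only if $ys_\xi x=0$ for all $\xi\in W$. The equation $ys_\xi x=0$ is preserved by joins in $x$ and by closed linear spans in $\xi$, so $\otimes$ is a bimorphism. Finally, $\rp(s_\xi x)\perp\rp(s_\eta y)$ if and only if $xs_\xi^*s_\eta y=0$, that is, $\xi\perp\eta$ or $x\perp y$.
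\end{proof}

\begin{example}
A state of $N$ restricts to a finitely additive probability measure on each sub-ortholattice of $\Proj(N)$. Hence Greechie's finite orthomodular lattices without states~\cite{Gre} have no orthomodular tensor product with $\proj(\ell^2)$, although states play no part in the definition.
\end{example}

\section{Orthomodular modules}\label{sec:modules}

\begin{definition}
Let $A$ be a C*-algebra. An \emph{orthomodular $\Max A$-module} is a left $\Max A$-module $M$ with an orthomodular 2-form such that $Vx\perp y\iff x\perp V^*y$. If $A$ is unital we require the module to be unital.
\end{definition}

For $a\in A$ we write $ax$ instead of $(\CC a)x$, so that $Vx=\V_{a\in V}ax$. The orthogonalizer of~\cite[\S 6]{Res} is then
\[\orth(x,y)=\{a\in A\st x\perp ay\}\;.\]

\begin{lemma}\label{lem:modules}
Let $A$ be a unital C*-algebra, and $M$ a complete orthomodular lattice. The orthomodular $\Max A$-module structures on $M$ correspond bijectively to the actions of the multiplicative monoid of $A$ that satisfy {\rm(S2)} and for which each set $\orth(x,y)$ is a closed linear subspace. All such actions are Sasaki actions.
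\end{lemma}

\begin{proof}
A module clearly gives such an action. Conversely, define $Vy=\V_{a\in V}ay$. Then $x\perp Vy$ if and only if $V\subseteq\orth(x,y)$, and so $Vy$ preserves joins in $V$. It preserves joins in $y$ by (S2). Both $x\perp(V\cdot W)y$ and $x\perp V(Wy)$ say that $ab\in\orth(x,y)$ for all $a\in V$ and $b\in W$, which gives associativity. The remaining conditions are immediate.

Since the sets $\orth(x,y)$ are subspaces, we have
\begin{equation}\label{eq:linear}
0x=0\;,\qquad(\lambda a+\nu b)x\le ax\vee bx\;,
\end{equation}
and (S1) follows. Let $p$ be a projection and $u=p1$. Then $u\perp(I-p)1$, and $u\vee(I-p)1=1$ by (\ref{eq:linear}), so $(I-p)1=u^\perp$. From (\ref{eq:linear}) we also get $px\le x\vee u^\perp$ and $x\le px\vee u^\perp$. As $px\le u$, the first inequality gives $px\le P_ux$, and the second gives $P_ux\le P_u(px)=px$. This proves (S3).
\end{proof}

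In particular every unital $*$-homomorphism from $A$ to an AW*-algebra induces an orthomodular module.

\begin{theorem}\label{thm:modules}
For a unital C*-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is properly infinite;
\item every orthomodular $\Max A$-module is induced by a unital $*$-homomorphism $\pi$ from $A$ to an AW*-algebra $N$;
\item the underlying orthomodular lattice of every orthomodular $\Max A$-module is isomorphic to the projection lattice of an AW*-algebra.
\end{enumerate}
When these hold, the module determines $(N,\pi)$ up to isomorphism.
\end{theorem}

\begin{proof}
By (\ref{lem:modules}) and (\ref{thm:coord}), 1 implies 2 and the uniqueness. Clearly 2 implies~3.

Assume that $A$ is not properly infinite. By a theorem of Kirchberg and R{\o}rdam~\cite[Cor.\ 3.15]{KR} it has a non-zero quotient $C$ that is finite, meaning that all its isometries are unitary. In $C$ a product is invertible only if both factors are. Represent $C$ faithfully and unitally on a Hilbert space $H$ of dimension at least $3$, and let $G$ be the group of invertible elements of $C$ modulo scalars. Form $M$ by adding to $\proj(H)$ \emph{new} elements $(g,\epsilon)\in G\times\{1,-1\}$, each comparable only with itself, $0$ and $H$, and put
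\[(g,\epsilon)^\perp=((g^*)^{-1},-\epsilon)\;.\]
This is a horizontal sum of $\proj(H)$ and four-element Boolean algebras, hence a complete orthomodular lattice. Extend the action of $C$ on $\proj(H)$ by
\[a(g,\epsilon)=\left\{\begin{array}{ll}(ag,\epsilon)&\textrm{if $a$ is invertible}\;,\\ \overline{aH}&\textrm{otherwise}\;.\end{array}\right.\]
Finiteness makes this a monoid action. If $x$ is new and $W\in\proj(H)$, each of the conditions $ax\perp W$ and $x\perp a^*W$ is equivalent to $a^*W=0$. If $x=(g,\epsilon)$ and $y=(h,\delta)$, each of the conditions $ax\perp y$ and $x\perp a^*y$ is equivalent to $h^*ag\in\CC I$ when $\delta=-\epsilon$, and to $a=0$ when $\delta=\epsilon$. In every case the solutions $a$ form a closed subspace. So by (\ref{lem:modules}) $M$ is an orthomodular $\Max A$-module.

In an AW*-algebra, if $x$ is an atom and $q$ is a projection, then $P_qx=\rp(qx)$ is equivalent to a subprojection of $x$, and so it is an atom or $0$. In $M$ a new element $x$ is an atom, but $P_Wx=W$ for any two dimensional subspace $W$. Hence 3 fails.
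\end{proof}

Recall that a C*-algebra $A$ is \emph{stable} if $A\cong A\otimes\mathcal K$, where $\mathcal K$ is the algebra of compact operators on $\ell^2$. We call a $\Max A$-module \emph{essential} if each of its elements is a join of elements of the form $ay$.

\begin{theorem}\label{thm:stable}
Let $A$ be a stable C*-algebra. Every essential orthomodular $\Max A$-module is induced by a $*$-homomorphism from $A$ to an AW*-algebra.
\end{theorem}

\begin{proof}
The multiplier algebra $B$ of $A$ contains a unital copy of $\B(\ell^2)$, so it is properly infinite. For $m\in B$ define
\[m\cdot x=\V\{(ma)y\st a\in A,\ ay\le x\}\;.\]
For $a,b\in A$ we have $(ma)y\perp bz\iff ay\perp(m^*b)z$, and thus
\[m\cdot x\perp bz\iff x\perp(m^*b)z\;.\]
Since the module is essential, this gives both $m\cdot(ay)=(ma)y$ and (S2). So each $m$ preserves joins, and identities and inequalities between the actions of multipliers can be checked on the elements $ay$. In this way we see that we have a monoid action of $B$ which extends that of $A$ and satisfies (\ref{eq:linear}). The second half of the proof of (\ref{lem:modules}) shows that it is a Sasaki action, and (\ref{thm:coord}) applies.
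\end{proof}

The \emph{centre} of an orthomodular lattice is the set of elements compatible with all others. As in~\cite[\S 5]{Res}, a module is \emph{irreducible} if its only invariant elements are $0$ and $1$.

\begin{corollary}\label{cor:hilbert}
Let $A$ be a C*-algebra which is either stable, or unital and properly infinite. Then $H\mapsto\proj(H)$ is a bijection from the unitary equivalence classes of non-zero nondegenerate representations of $A$ to the isomorphism classes of essential orthomodular $\Max A$-modules that have an atom and centre $\{0,1\}$. The irreducible representations correspond to the essential orthomodular modules that are irreducible and have an atom.
\end{corollary}

\begin{proof}
The centre of $\Proj(N)$ consists of the central projections, and an AW*-factor with a minimal projection is isomorphic to some $\B(H)$~\cite{Kap}. The module $\proj(H)$ is essential if and only if the representation is nondegenerate, by Cohen's factorization theorem. So the map is surjective by the last two theorems. It is injective by the second part of (\ref{thm:coord}), because $*$-isomorphisms $\B(H)\rightarrow\B(H')$ are unitarily implemented. In the stable case we apply this to the multiplier algebra, whose action is determined by $m\cdot(ay)=(ma)y$. Finally, central projections are invariant, so an irreducible module has centre $\{0,1\}$, and the invariant elements of $\proj(H)$ are the closed invariant subspaces.
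\end{proof}

The nondegenerate representations of an arbitrary C*-algebra $A$ correspond to those of $A\otimes\mathcal K$, so the corollary describes them all. Without stabilizing we still have a local result, in which infiniteness is asked of an element of the module.

\begin{theorem}
Let $A$ be any unital C*-algebra, $M$ an orthomodular $\Max A$-module, and $x\in M$. Assume that there are elements $a_0=I,a_1,a_2,\ldots$ of $A$ such that
\[a_m^*a_n-\delta_{mn}I\in\orth(x,x)\]
for all $m$ and $n$. Then $\down x$ is isomorphic to the projection lattice of an AW*-algebra. In particular this is so if there is a unitary $u\in A$ with $x\perp u^nx$ for all $n\ge 1$.
\end{theorem}

\begin{proof}
For $\xi\in F$ let $a_\xi=\sum_n\xi_na_n$. By (\ref{eq:linear}), the formula $y\otimes W=\V_{\xi\in W}a_\xi y$ defines a bimorphism $\down x\times\sub(F)\rightarrow M$. Let $y,z\le x$. We have $a_\xi y\perp a_\eta z$ if and only if $a_\xi^*a_\eta\in\orth(y,z)$. This subspace contains $\orth(x,x)$, modulo which $a_\xi^*a_\eta$ is the inner product of $\eta$ and $\xi$ times $I$. So the condition holds if and only if $\xi\perp\eta$ or $y\perp z$, and we have an orthomodular tensor product. For the line $X$ spanned by $(1,0,0,\ldots)$ we have $y\otimes X=y$, and the last assertion of (\ref{thm:tensor}) applies. For a unitary take $a_n=u^n$.
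\end{proof}

Let us finally compare (\ref{cor:hilbert}) with~\cite[Th.\ 9.1]{MP} and~\cite[\S 7]{Res}. Those results hold for all unital C*-algebras and do not assume orthomodularity, but they need a generator with maximal annihilator, and they reach only the irreducible representations. Mulvey and Pelletier conjectured that the condition on the annihilator is automatic for an atomic orthocomplemented module all of whose atoms are generators. For a properly infinite algebra and an orthomodular module, (\ref{cor:hilbert}) gives this conclusion from irreducibility and the existence of a single atom. Our arguments use the orthomodular law throughout, and they do not decide the conjecture for other orthocomplemented lattices.

\end{document}
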